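\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmCS}{Carlson--Simpson Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the density Carlson--Simpson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

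\thanks{\textit{Mathematics Subject Classification}: 05D10.}
\thanks{\textit{Key words}: left variable words, density, stationary random sets.}

\begin{abstract}
We give a short proof of the following theorem of Dodos, Kanellopoulos and Tyros.
\textit{If a set $A$ of words over a finite alphabet has positive upper density, then
there are a word $c$ and left variable words $w_0,w_1,\dots$ such that $c$ and all the
words $c\,w_0(a_0)\cdots w_n(a_n)$ belong to $A$.} The uniform finite version and the
version with prescribed patterns are proved as well. The core of the proof is an extremal
argument for stationary random sets. From Ramsey theory we use only the coloring theorems
of Ramsey and of Graham and Rothschild; the density Hales--Jewett theorem is not assumed.
\end{abstract}

\maketitle


\section{Introduction}

\noindent 1.1. \textbf{Overview.} This paper concerns the configurations that must occur
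in a large set of words.
\medskip

\noindent 1.1.1. \textit{The coloring versions.} A \textit{word over $k$} is a finite
sequence of letters from $[k]=\{1,\dots,k\}$. Juxtaposition of letters and words denotes
concatenation. A \textit{variable word} is a finite sequence $w$ over $[k]\cup\{v\}$ in
which the symbol $v$ occurs, and $w(a)$ is the result of writing $a$ for every $v$. If $w$
begins with $v$, it is a \textit{left variable word}.

By the Hales--Jewett theorem \cite{HJ}, every finite coloring of the words over $k$ is
constant on some set $\{w(a):a\in[k]\}$. Carlson and Simpson \cite{CS} found an infinite
strengthening, which also contains the Halpern--L\"auchli theorem \cite{HL} for
homogeneous trees.

\begin{thmCS}
If the words over $k$ are finitely colored, then some color class contains a set
\begin{equation}\label{e:tree}
\{c\}\cup\{c\,w_0(a_0)\cdots w_n(a_n): n\in\nn,\ a_0,\dots,a_n\in[k]\},
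\end{equation}
where $c$ is a word and $w_0,w_1,\dots$ are left variable words.
\end{thmCS}

\noindent 1.1.2. \textit{The density versions.} The density Hales--Jewett theorem was
proved by Furstenberg and Katznelson \cite{FK}; later proofs include
\cite{Au1,DKT2,Pol}. The density Halpern--L\"auchli theorem was proved by Dodos,
Kanellopoulos and Karagiannis \cite{DKK}. Both follow from the density Carlson--Simpson
theorem of Dodos, Kanellopoulos and Tyros \cite{DKT1}. Their proof (see also the monograph
\cite{DK}) is the only one we know of. It fills more than sixty pages, and it rests on a
regularity lemma, a calculus of iterated convolutions and a delicate exhaustion procedure.
\medskip

\noindent 1.2. \textbf{The main results.} We reprove the three main theorems of
\cite{DKT1} without these tools. Put $d_n(A)=|A\cap[k]^n|/k^n$, and call
$\limsup_n d_n(A)$ the \textit{upper density} of $A$.

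\begin{thmA}
Let $k\ge2$. Every set of words over $k$ of positive upper density contains a set of the
form \eqref{e:tree}, with $c$ a word and $w_0,w_1,\dots$ left variable words.
\end{thmA}

For a word $c$ and left variable words $w_0,\dots,w_{m-1}$, we call the set
\[ \{c\}\cup\{c\,w_0(a_0)\cdots w_n(a_n): n<m,\ a_0,\dots,a_n\in[k]\} \]
a \textit{tree of dimension $m$}. A \textit{line} is a tree of dimension $1$. Thus a line
consists of the root $c$ and the $k$ words $c\,w_0(a)$.

\begin{thmB}
Given $k\ge2$, $m\ge1$ and $0<\delta\le1$, there is $N$ for which the following holds. If
$L\subseteq\nn$ is finite, $|L|\ge N$, and a set $A$ of words over $k$ has
$d_n(A)\ge\delta$ for all $n\in L$, then $A$ contains a tree of dimension $m$.
\end{thmB}

\begin{thmC}
Let $k\ge2$ and let $p_0,p_1,\dots$ be variable words over $k$. Every set of words over
$k$ of positive upper density contains a set of the form \eqref{e:tree}, with $c$ a word
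and each $w_n$ a variable word that begins with $p_n$.
\end{thmC}

Our proof uses compactness. Unlike the proof in \cite{DKT1}, it does not supply an explicit
value of $N$.

Much of the framework comes from earlier work. The passage to stationary random sets is due
to Furstenberg and Katznelson \cite{FK}. Austin developed it in \cite{Au1}, and he ran
density increment arguments on stationary processes in \cite{Au2}; see also \cite{DT}. The
plan of the induction is that of Polymath \cite{Pol}, which goes back to Ajtai and
Szemer\'edi \cite{AS}: a counterexample correlates with an intersection of insensitive sets
(a notion of Shelah \cite{Sh}), and this correlation conflicts with the maximality of its
density. We are closest to the versions of this plan in \cite{DKT1,DKT2}. More specific
debts are noted where they arise. References to numbered items of \cite{DKT1} follow its
arXiv version.

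The main new step is Proposition \ref{p:key}. It replaces the exhaustion procedure and the
iterated convolutions \cite[\S6 and \S9]{DKT1} by one modification of an extremal
stationary pair. In addition, a variance computation (Lemma \ref{l:plant}) replaces the
regularity lemma, and the patterns in Theorem C are handled by enlarging the alphabet.
\medskip

\noindent 1.3. \textbf{Structure of the paper.} Notation is fixed in \S2, and stationary
laws are constructed in \S3. In \S4 we show that a random set which contains each word with
probability at least $\delta>0$ contains a line with positive probability. In \S5 this is
transferred to dense sets. Theorems A, B and C are deduced in \S6.


\section{Background material}

\noindent 2.1. \textbf{Words.} Let $\nn=\{0,1,\dots\}$. We allow $k=1$. The set of words
over $k$ is denoted by $W_k$, or by $W$ when $k$ is fixed. The empty word is $\varnothing$.
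A word $t$ has length $|t|$ and letters $t_0,\dots,t_{|t|-1}$. The symbols $[k]^{<m}$ and
$[k]^{\le m}$ denote the sets of words of length less than $m$ and at most $m$. We identify
each subset of $W$ with its indicator function. For a nonempty finite $L\subseteq\nn$ we
write
\[ d_L(A)=\frac1{|L|}\sum_{n\in L}d_n(A), \]
as in \cite{DKT1}; for an initial interval $L$ this is the measure of Furstenberg and Weiss
\cite{FW}.
\medskip

\noindent 2.2. \textbf{Parameter words and embeddings.} Let $1\le m\le\infty$. An
\textit{$m$-parameter word} is a sequence over $[k]\cup\{v_i:i<m\}$ in which every $v_i$
occurs, and in which the first occurrences of $v_0,v_1,\dots$ come in this order. It is
finite if $m<\infty$, and indexed by $\nn$ otherwise. If $u$ is a $d$-parameter word and
$z$ is an $m$-parameter word of length $d$, then $u*z$ is the $m$-parameter word obtained
from $u$ by writing $z_i$ for $v_i$.

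\begin{thm}[Graham and Rothschild \cite{GR}]\label{t:GR}
For all positive integers $k,q$ and $d\ge m$ there is $n$ with the following property. For
every $q$-coloring of the $m$-parameter words of length $n$ there is a $d$-parameter word
$u$ of length $n$ such that the words $u*z$, where $z$ is an $m$-parameter word of length
$d$, all have the same color.
\end{thm}

An $m$-parameter word $u$ defines a map $\hat u\colon[k]^{<m}\to W$. To form $\hat u(t)$,
cut $u$ just before the first occurrence of $v_{|t|}$ and write $t_i$ for $v_i$. Since
first occurrences come in order, we have
\begin{equation}\label{e:comp}
\widehat{u*z}=\hat u\circ\hat z.
\end{equation}
For $m=\infty$ we call the map $\hat u\colon W\to W$ an \textit{embedding}. In particular,
for any words $x_0,x_1,\dots$ the map
\begin{equation}\label{e:ins}
t_0\cdots t_{n-1}\mapsto x_0\,t_0\,x_1\,t_1\cdots x_{n-1}\,t_{n-1}\,x_n
\end{equation}
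is an embedding, defined by $u=x_0v_0x_1v_1\cdots$. We call it an \textit{insertion}. The
shifts $t\mapsto ct$ are insertions.

\begin{fact}\label{f:emb}
Embeddings map lines onto lines, and insertions map trees onto trees of the same dimension.
For every word $c$ and every left variable word $w$, some embedding sends $\varnothing$ to
$c$ and each letter $a$ to $c\,w(a)$.
\end{fact}

\begin{proof}
If $\phi$ is an embedding, then $\phi(c\,w(a))$ begins with $\phi(c)\,a$, and each later
position holds either a fixed letter or the letter $a$. This gives the first claim. An
insertion only adds fixed words after the letters of $c,w_0,\dots,w_{m-1}$ and in front of
$c$, which gives the second. For the last claim take $u=c\,w(v_0)\,v_1v_2\cdots$.
\end{proof}

\noindent 2.3. \textbf{Insensitive sets.} Let $t^{k\to a}$ be the result of replacing every
letter $k$ in $t$ by $a$. For $r\in[k-1]$, a set $D\subseteq W_k$ is
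\textit{$r$-insensitive} if $D(t)=D(t^{k\to r})$ for all $t$. The family $\cI_r$ of these
sets is closed under Boolean operations. If $D\in\cI_r$ and $\phi$ is an embedding, then
$D\circ\phi\in\cI_r$, because $\phi(t)^{k\to r}=\phi(t^{k\to r})^{k\to r}$.
\medskip

\noindent 2.4. \textbf{Random functions.} For a finite set $K$ we give $K^W$ the product
topology. A \textit{law} is a Borel probability measure on $K^W$. The laws form a compact
metrizable space under convergence of finite-dimensional distributions, and those supported
on a given closed set form a closed subspace.

We also use the following standard fact. If $\pi$ is a continuous surjection between
compact metric spaces, then every probability measure on the target is the image of one on
the domain. (The images form a compact convex set containing all point masses.)


\section{Stationary laws}

\noindent 3.1. \textbf{Existence.} A random element $X$ of $K^W$, or its law, is
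\textit{stationary} if $X\circ\phi$ has the same law as $X$ for every embedding $\phi$. A
set of laws is \textit{invariant} if, whenever it contains the law of $X$, it contains the
law of $X\circ\phi$ for every embedding $\phi$.

The next lemma adapts the reduction to stationary processes in \cite[\S2]{FK}. The device
of letting the last parameter mark the end of a word is also used in \cite[\S2.3]{DKT3}.

\begin{lem}\label{l:stat}
Every nonempty closed invariant set $\cP$ of laws contains a stationary law.
\end{lem}

\begin{proof}
Let $X$ have its law in $\cP$, and fix $m\ge1$. Partition the probability distributions on
the finite set $K^{[k]^{<m}}$ into finitely many cells of diameter at most $1/m$ in total
variation. Color each $m$-parameter word $y$ by the cell containing the distribution of
$X\circ\hat y$. Let $u$ be given by Theorem \ref{t:GR} with $d=2m$. Let $\phi_m$ be the
embedding defined by $u\,v_{2m}v_{2m+1}\cdots$, and put $X_m=X\circ\phi_m$. By
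\eqref{e:comp}, the distributions of $X_m\circ\hat z$ lie in one cell as $z$ ranges over
the $m$-parameter words of length $2m$.

A subsequence of $(X_m)$ converges in law to some $Y$, whose law is in $\cP$. Fix an
embedding $\psi$ and $j\in\nn$. For all large $m$, the map $\psi$ agrees on $[k]^{\le j}$
with $\hat z$ for some $m$-parameter word $z$ of length $2m$. Indeed, cut the word defining
$\psi$ just after its first $v_j$, append $v_{j+1}\cdots v_{m-1}$, and pad with the letter
$1$. The same applies to the identity embedding. Hence the restrictions of $X_m\circ\psi$
and $X_m$ to $[k]^{\le j}$ have distributions within $1/m$ of each other. Letting
$m\to\infty$, and then $j\to\infty$, shows that $Y\circ\psi$ and $Y$ have the same law.
\end{proof}

\noindent 3.2. \textbf{Consequences.} The following quantity plays the role of a maximal
density.

\begin{defn}
Let $K\subseteq[-1,1]$ be finite. A nonempty family $\cF\subseteq K^W$ is
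\emph{hereditary} if it is closed and $f\circ\phi\in\cF$ for all $f\in\cF$ and all
embeddings $\phi$. Its \emph{value} is
\[ \val(\cF)=\sup_f\ \inf_{t\in W}\E f(t), \]
where the supremum is over all random elements $f$ of $\cF$.
\end{defn}

\begin{cor}\label{c:val}
Let $\cF$ be hereditary.
\begin{enumerate}
\item[(a)] Some stationary random $f\in\cF$ has $\E f(t)=\val(\cF)$ for all $t$.
\item[(b)] For every $\ee>0$ there is $m$ such that every random $f\in\cF$ has
$\E f(x)<\val(\cF)+\ee$ for some $x\in[k]^{\le m}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\cP(\gamma,m)$ be the compact set of laws on $\cF$ under which $\E f(t)\ge\gamma$ for
all $t\in[k]^{\le m}$. It decreases as $\gamma$ and $m$ increase. The intersection of these
sets over all $m$ and all $\gamma<\val(\cF)$ is nonempty, closed and invariant. By Lemma
\ref{l:stat} it contains a stationary law. Under this law $\E f(t)$ is a constant which is
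at least, and therefore equal to, $\val(\cF)$. This proves (a). For $\gamma=\val(\cF)+\ee$
the intersection over all $m$ is empty. So some $\cP(\gamma,m)$ is empty, which is (b).
\end{proof}


\section{A probabilistic version for lines}

\noindent 4.1. \textbf{Statement of the main result.} Let $\cL_k$ be the family of subsets
of $W_k$ that contain no line. It is closed because lines are finite, and so it is
hereditary by Fact \ref{f:emb}.

\begin{thm}\label{t:prob}
For every $k\ge1$ we have $\val(\cL_k)=0$.
\end{thm}

The proof is by induction on $k$. The inductive hypothesis enters through the following
lemma.

\begin{lem}\label{l:full}
Let $k\ge2$ and assume that $\val(\cL_{k-1})=0$. If $A$ is a stationary random subset of
$W_k$ with $\pr(\varnothing\in A)>0$, then $\pr([k-1]^{\le m}\subseteq A)>0$ for every $m$.
\end{lem}

\begin{proof}
A parameter word over $k-1$ is also one over $k$. So $A\cap W_{k-1}$ is stationary over
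$k-1$, and we may work entirely in $W_{k-1}$. We use induction on $m$, for all $A$ at once.
The case $m=0$ is the hypothesis.

Since $\pr(t\in A)$ is a positive constant and $\val(\cL_{k-1})=0$, the set $A$ contains a
line with positive probability. There are countably many lines. By Fact \ref{f:emb} and
stationarity, they all lie in $A$ with the same probability, which is therefore positive.
Now define
\[ A'(t)=A(\varnothing)\prod_{a\in[k-1]}A(at). \]
Since $[k-1]^{\le1}$ is a line, we have $\pr(\varnothing\in A')>0$.

If $\phi$ is an embedding, then so is the map $\phi^+$ with
$\phi^+(\varnothing)=\varnothing$ and $\phi^+(at)=a\,\phi(t)$: in the word defining $\phi$,
raise the index of every variable by one and put $v_0$ in front. As
$A'\circ\phi=(A\circ\phi^+)'$, the set $A'$ is stationary. Finally,
$[k-1]^{\le m}\subseteq A'$ if and only if $[k-1]^{\le m+1}\subseteq A$. This completes the
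induction.
\end{proof}

\noindent 4.2. \textbf{Multiplying by an insensitive set.} For a hereditary family $\cF$
let
\[ \cF\cI_r=\{fD: f\in\cF,\ D\in\cI_r\}, \]
where $fD$ is the pointwise product. This family is a continuous image of the compact set
$\cF\times\cI_r$, and it is hereditary by \S2.3.

\begin{prop}\label{p:key}
Let $k\ge2$, assume that $\val(\cL_{k-1})=0$, and let $r\in[k-1]$. If $\cF$ is a hereditary
family of functions on $W_k$ with $\val(\cF)\le0$, then $\val(\cF\cI_r)\le0$.
\end{prop}

The corresponding step in \cite{Pol} tiles $D$ greedily by subspaces. For trees a greedy
tiling can be badly unbalanced between levels \cite[Example 9.1]{DKT1}, and this is the
main difficulty in \cite{DKT1}. Here we take $D$ as small as possible and attempt a single
removal. We choose one position $x$ in a tile at which removal does no harm, and we pass to
a copy of $W$ in which every word occupies position $x$ of its own tile. This copy has
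equally spaced levels, as in the convolutions of \cite[\S9.3]{DKT1}. Stationarity makes the
effect of the removal the same at every word.

\begin{proof}[Proof of Proposition \ref{p:key}]
Suppose that $\val(\cF\cI_r)>0$. By \S2.4 there are $\ee>0$ and a random pair
$(f,D)\in\cF\times\cI_r$ with $\E[f(t)D(t)]\ge2\ee$ for all $t$. Hence
\begin{equation}\label{e:gain}
\E\big[(f(t)-\ee)D(t)\big]\ge\ee\quad\text{for all }t\in W.
\end{equation}
Regard such pairs as random functions from $W$ to the finite set $K\times\{0,1\}$. Let
$\cP_\beta$ be the set of laws on $\cF\times\cI_r$ that satisfy \eqref{e:gain} and have
$\pr(t\in D)\le\beta$ for all $t$. These sets are compact and invariant, they increase with
$\beta$, and $\cP_1$ is nonempty. By compactness there is a least $\beta$ for which
$\cP_\beta$ is nonempty. By Lemma \ref{l:stat} we may take $(f,D)$ to be stationary with
law in this $\cP_\beta$.

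Let $m$ be given by Corollary \ref{c:val}(b) for $\cF$ and $\ee$. For $c\in W$ consider the
event
\[ H_c=\{cy\in D\text{ for all }y\in[k]^{\le m}\}. \]
By \eqref{e:gain} we have $\pr(\varnothing\in D)>0$. So Lemma \ref{l:full} shows that $D$
contains $[k-1]^{\le m}$ with positive probability. When it does, it contains
$[k]^{\le m}$, since it is $r$-insensitive. Thus $\theta=\pr(H_\varnothing)>0$.

Conditioned on $H_\varnothing$, the function $f$ is still a random element of $\cF$. By the
choice of $m$ there is $x\in[k]^{\le m}$ with $\E[f(x)\mid H_\varnothing]<\ee$.
Stationarity under the shift $t\mapsto ct$ now gives
\begin{equation}\label{e:tile}
\pr(H_c)=\theta\quad\text{and}\quad\E\big[(f(cx)-\ee)\mathbf 1_{H_c}\big]\le0
\quad\text{for all }c\in W.
\end{equation}

For $t=t_0\cdots t_{n-1}$ let $c_t=x\,t_0\,x\,t_1\cdots x\,t_{n-1}$, with
$c_\varnothing=\varnothing$. Define
\[ f'(t)=f(c_tx),\qquad D'(t)=D(c_tx)-\mathbf 1_{H_{c_t}}. \]
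The map $t\mapsto c_tx$ is an insertion, so $f'\in\cF$. Since $|x|\le m$, the event
$H_{c_t}$ implies $c_tx\in D$, so $D'$ takes values in $\{0,1\}$. For each fixed $y$,
replacing $k$ by $r$ in $t$ does not change $D(c_ty)$. Hence $D'\in\cI_r$. Finally, by
\eqref{e:gain} and \eqref{e:tile}, for every $t$ we have
\[ \E\big[(f'(t)-\ee)D'(t)\big]
=\E\big[(f(c_tx)-\ee)D(c_tx)\big]-\E\big[(f(c_tx)-\ee)\mathbf 1_{H_{c_t}}\big]\ge\ee \]
and
\[ \pr(t\in D')=\pr(c_tx\in D)-\theta\le\beta-\theta. \]
So the law of $(f',D')$ lies in $\cP_{\beta-\theta}$, contrary to the minimality of
$\beta$.
\end{proof}

\noindent 4.3. \textbf{Proof of Theorem \ref{t:prob}.} Any two distinct words over $1$ form
a line. So a random $A\in\cL_1$ satisfies $\sum_t\pr(t\in A)\le1$, and $\val(\cL_1)=0$.

Let $k\ge2$, assume that $\val(\cL_{k-1})=0$, and suppose that $\delta=\val(\cL_k)>0$. By
Corollary \ref{c:val}(a) there is a stationary random $A\in\cL_k$ with
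$\pr(t\in A)=\delta$ for all $t$. Following \cite[\S7.2]{Pol} and \cite[\S8.3]{DKT1}, we
form insensitive sets from the partial lines of $A$. Put
\[ f(t)=A(k\,t)-\delta,\qquad D_r(t)=A(\varnothing)\,A(r\,t^{k\to r})\quad(r\in[k-1]). \]
Then $D_r\in\cI_r$. Also, $f$ belongs to the hereditary family
$\cF=\{B-\delta:B\in\cL_k\}$, whose value is $0$. For $I\subseteq[k-1]$ let
\[ g_I=f\prod_{r\in I}D_r\prod_{r\in[k-1]\setminus I}(1-D_r). \]
This is a random element of $\cF\cI_1\cdots\cI_{k-1}$. By $k-1$ applications of Proposition
\ref{p:key}, that family has value at most $0$.

For each $t$, the words $\varnothing$ and $a\,t^{k\to a}$ $(a\in[k])$ form the line with
root $\varnothing$ and left variable word $v\,t^{k\to v}$. The number $g_I(t)$ is a fixed
function of the values of $A$ at these words. By Fact \ref{f:emb} and stationarity,
$\E g_I(t)$ does not depend on $t$. Therefore
\[ \E g_I(\varnothing)\le0\quad\text{for every }I\subseteq[k-1]. \]
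These numbers sum to $\E f(\varnothing)=0$, so they all vanish. On the other hand, $A$ does
not contain the line $[k]^{\le1}$, and hence
\[ \E g_{[k-1]}(\varnothing)=\E\big[(A(k)-\delta)A(\varnothing)A(1)\cdots A(k-1)\big]
=-\delta\,\pr\big([k-1]^{\le1}\subseteq A\big). \]
The right side is negative by Lemma \ref{l:full}. This contradiction proves the theorem.
\qed


\section{From dense sets to random sets}

\noindent 5.1. \textbf{Statement of the main result.} The next proposition turns density on
many levels, wherever they lie, into a lower bound at every single word.

\begin{prop}\label{p:transfer}
Let $\cH$ be a closed family of subsets of $W$ such that $A\circ\phi\in\cH$ for all
$A\in\cH$ and all insertions $\phi$. Let $\delta>0$, and suppose that there are finite sets
$L\subseteq\nn$ of arbitrarily large size for which some $A\in\cH$ has $d_L(A)\ge\delta$.
Then there is a random $B\in\cH$ with $\pr(t\in B)\ge\delta$ for all $t\in W$.
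\end{prop}

\noindent 5.2. \textbf{Proof of Proposition \ref{p:transfer}.} Let $\nu_n$ be the
distribution of a word whose length is uniform in $\{0,\dots,n-1\}$ and whose letters are
independent and uniform. Thus $\nu_n(s)=1/(nk^{|s|})$ for $|s|<n$. Put
$M=\lceil\sqrt n\,\rceil$ and $\eta_n=M/n+\sqrt{k/M}$, so that $\eta_n\to0$.

\begin{lem}\label{l:plant}
Let $\xi$ and $\zeta$ be independent, with distributions $\nu_n$ and $\nu_M$. Then
$\pr(\xi\,a\,\zeta\in S)\ge\nu_n(S)-\eta_n$ for every $a\in[k]$ and every $S\subseteq W$.
\end{lem}

\begin{proof}
Let $M\le|s|<n$, and let $N_a(s)$ be the number of occurrences of $a$ among the last $M$
letters of $s$. There are $N_a(s)$ factorizations $s=x\,a\,y$ with $|y|<M$. For each of
them $\pr(\xi=x,\ \zeta=y)=1/(nMk^{|s|-1})$. Hence
\[ \pr(\xi\,a\,\zeta=s)=\nu_n(s)\cdot kN_a(s)/M. \]
When $s$ is uniform among the words of a given length at least $M$, the variable
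$kN_a(s)/M$ has mean $1$ and variance $(k-1)/M$. So the mean of $|kN_a(s)/M-1|$ is at most
$\sqrt{k/M}$. The words shorter than $M$ have $\nu_n$-measure at most $M/n$. Summing over
$s\in S$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:transfer}]
Let $L=\{l_0<\dots<l_{n-1}\}$ and $A\in\cH$ satisfy $d_L(A)\ge\delta$. We compose two
independent random insertions.

The first, $\phi$, is given by \eqref{e:ins} with independent words $x_i$, where $x_0$ has
distribution $\nu_n$ and the others have distribution $\nu_M$. We claim that
\begin{equation}\label{e:near}
\pr(\phi(t)\in S)\ge\nu_n(S)-|t|\,\eta_n\quad\text{for all }t\in W\text{ and }S\subseteq W.
\end{equation}
This is clear for $t=\varnothing$. For the inductive step note that
$\phi(ta)=\phi(t)\,a\,x_{|t|+1}$. Condition on $x_{|t|+1}$ and apply \eqref{e:near} for
$t$. With $\xi$ and $\zeta$ as in Lemma \ref{l:plant}, this gives
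$\pr(\phi(ta)\in S)\ge\pr(\xi\,a\,\zeta\in S)-|t|\,\eta_n$, and the lemma completes the
step.

The second insertion, $\psi$, fills the gaps between the levels in $L$, as in
\cite[Lemma 7.7]{DKT1}. Its words are independent and uniform, of length $l_0$ for $i=0$,
length $l_i-l_{i-1}-1$ for $0<i<n$, and length $0$ for $i\ge n$. If $j<n$ and $s$ is
uniform in $[k]^j$ and independent of $\psi$, then $\psi(s)$ is uniform in $[k]^{l_j}$.
Hence $\E\,\nu_n(A\circ\psi)=d_L(A)$.

The random set $A\circ\psi\circ\phi$ lies in $\cH$. Conditioning on $\psi$ and applying
\eqref{e:near} to $S=A\circ\psi$, we see that it contains each word $t$ with probability at
least $\delta-|t|\,\eta_n$. Now let $n\to\infty$ through the available sizes, and let $B$
be a subsequential limit in law.
\end{proof}

\noindent 5.3. \textbf{Consequences.} We can now find lines in dense sets.

\begin{cor}\label{c:line}
For every $k\ge2$ and $\delta>0$ there is $N$ such that a set $A\subseteq W_k$ contains a
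line whenever $d_L(A)\ge\delta$ for some finite $L$ with $|L|\ge N$.
\end{cor}

\begin{proof}
Otherwise Proposition \ref{p:transfer}, applied to $\cH=\cL_k$, gives
$\val(\cL_k)\ge\delta$. This contradicts Theorem \ref{t:prob}.
\end{proof}


\section{Proofs of the main results}

\noindent 6.1. \textbf{Extending a line.} For a word $c$ and a variable word $w$ put
\[ A[c,w]=\{s\in W: c\,w(a)\,s\in A\text{ for all }a\in[k]\}. \]
The following lemma plays the role of \cite[Corollary 11.12]{DKT1}. Its proof uses the
pigeonhole argument of \cite[Lemma 7.9]{DKT1}, but needs no density increment.

\begin{lem}\label{l:ext}
Let $A\subseteq W_k$ have positive upper density, and let $p$ be a variable word. Then
there are $c\in A$ and a variable word $w$ beginning with $p$ such that $A[c,w]$ has
positive upper density.
\end{lem}

\begin{proof}
Fix $\delta>0$ and an infinite set $J\subseteq\nn$ with $d_n(A)\ge\delta$ for all $n\in J$.

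Suppose first that $p=v$. Let $y_0,y_1,\dots$ be independent uniform letters, and for
$n\in J$ let $E_n$ be the event $y_0\cdots y_{n-1}\in A$. For any $q$ of these events,
\[ \delta^2q^2\le\E\Big(\sum_n\mathbf 1_{E_n}\Big)^2\le q+\sum_{l\ne n}\pr(E_l\cap E_n). \]
So if $q\ge2/\delta^2$, then two of them have intersection of probability at least
$\delta^2/2$. Put $\gamma=\delta^2/4$. By Ramsey's theorem \cite{Ra}, every $2$-coloring of
the pairs from $J$ is constant on the pairs from some infinite subset. After shrinking $J$
we may therefore assume that $\pr(E_l\cap E_n)\ge2\gamma$ for all distinct $l,n\in J$.

Choose a finite $L\subseteq J$ that is large enough for Corollary \ref{c:line} with density
$\gamma$. Let $Q$ be the number of lines contained in $[k]^{\le\max L}$. For $n\in J$ with
$n>\max L$ define the random set
\[ B_n=\{t\in A: |t|\in L\text{ and }t\,y_{|t|}\cdots y_{n-1}\in A\}. \]
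For each $l\in L$ we have $\E\,d_l(B_n)=\pr(E_l\cap E_n)\ge2\gamma$. Hence
$d_L(B_n)\ge\gamma$ with probability at least $\gamma$, and in that case $B_n$ contains one
of the $Q$ lines. It follows that some line $\{c\}\cup\{c\,w(a):a\in[k]\}$ lies in $B_n$
with probability at least $\gamma/Q$, and that the same line does so for infinitely many
$n$. In particular $c\in A$. With $l=|c|+|w|$, the inclusion of this line in $B_n$ implies
that $y_l\cdots y_{n-1}\in A[c,w]$. So $d_{n-l}(A[c,w])\ge\gamma/Q$ for infinitely many
$n$, as required.

Now let $p$ be arbitrary, of length $\tau$. Identify words over $k$ of length divisible by
$\tau$ with words over the alphabet $\Sigma=[k]^\tau$. For each $n\in J$, averaging gives a
word $b$ of length $n\bmod\tau$ such that $d_{n-|b|}(\{s:bs\in A\})\ge\delta$. One word $b$
serves for infinitely many $n$. For this $b$, the set $A^*$ of words $s$ over $\Sigma$ with
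$bs\in A$ has positive upper density over $\Sigma$.

The first case, applied over $\Sigma$, gives $c^*\in A^*$ and a left variable word $w^*$
over $\Sigma$ such that $A^*[c^*,w^*]$ has positive upper density. Let $c=b\,c^*$, and
obtain $w$ from $w^*$ by writing $p$ for each occurrence of the variable. Then $c\in A$,
the word $w$ begins with $p$, and $w(a)=w^*(p(a))$ for all $a\in[k]$. Thus $A[c,w]$
contains $A^*[c^*,w^*]$, and so it has positive upper density.
\end{proof}

\noindent 6.2. \textbf{Proofs of Theorem A and Theorem C.} Let $A_0=A$ have positive upper
density. Lemma \ref{l:ext} yields, recursively, words $c_n\in A_n$ and variable words $u_n$
beginning with $p_n$ such that each set $A_{n+1}=A_n[c_n,u_n]$ has positive upper density.
Since $c_{n+1}\in A_{n+1}$, the definitions give
\[ c_0\,u_0(a_0)\,c_1\,u_1(a_1)\cdots c_n\,u_n(a_n)\,c_{n+1}\in A
\quad\text{for all }a_0,\dots,a_n\in[k]. \]
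So $c=c_0$ and $w_n=u_nc_{n+1}$ satisfy Theorem C. Theorem A is the case in which $p_n=v$
for all $n$. \qed
\medskip

\noindent 6.3. \textbf{Proof of Theorem B.} Let $\cH$ be the family of subsets of $W_k$
that contain no tree of dimension $m$. It is closed, and by Fact \ref{f:emb} it is
preserved by composition with insertions. If Theorem B fails for $k$, $m$ and $\delta$,
then Proposition \ref{p:transfer} gives a random $B\in\cH$ with $\E\,d_n(B)\ge\delta$ for
all $n$. Since $d_n\le1$, Fatou's lemma yields $\E\limsup_n d_n(B)\ge\delta$. Hence some
member of $\cH$ has positive upper density, which contradicts Theorem A. \qed
\medskip

\noindent 6.4. \textbf{Further implications.} The change of alphabet in Lemma \ref{l:ext}
also gives the finite form of Theorem C \cite[Theorem 11.1]{DKT1}. Let
$p_0,\dots,p_{m-1}$ be variable words of length at most $\tau$, and suppose that
$d_n(A)\ge\delta$ for all $n\in L$. One prefix $b$ serves for at least $|L|/k^\tau$ of
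these levels. If $|L|$ is large enough in terms of $k,m,\tau$ and $\delta$, then Theorem B
gives a tree of dimension $m$ in $A^*$ over the alphabet $[k]^\tau$. Put $b$ in front of
its root, and replace the variable in its $n$-th variable word by $p_n$, padded on the
right with $1$'s to length $\tau$. The resulting set lies in $A$, and its $n$-th variable
word begins with $p_n$.

The density Hales--Jewett and density Halpern--L\"auchli theorems were not used above. They
follow from Theorems B and A by the short arguments in \cite[\S11.6]{DKT1}.


\end{document}
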